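\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Coind}{Coind}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\gd}{gl.dim}
\DeclareMathOperator{\St}{St}
\newcommand{\iHom}{\mathcal{H}om}
\newcommand{\til}[1]{\widetilde{#1}}
\newcommand{\ul}[1]{\underline{#1}}
\newcommand{\F}{\mathbb F}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{remark}
\newtheorem{Rmk}[Thm]{Remark}
\numberwithin{equation}{section}

\title[Tensor products and monoid representations]{Topology and monoid representations: tensor products, global dimension and Koszulity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

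\begin{abstract}
We determine the finite monoids for which, as for groups, the tensor product of a projective module with an arbitrary module is projective. For these monoids every $\Ext$ space is a monoid cohomology group and the global dimension equals the cohomological dimension. In good characteristic, both dimensions are read off from the homology of the poset of principal right ideals. The class includes the geometric left regular bands and all semidirect products of a finite group with a monoid whose algebra is semisimple. As an application, we compute the global dimension of the affine monoid of any split reductive monoid of matrices with zero. For semidirect products with the monoid of all $n\times n$ matrices over a finite field, we show that if a single poset is Cohen--Macaulay, then the algebra is Koszul, and we compute $\Ext$ between all pairs of simple modules in that case.
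\end{abstract}
\maketitle

\section{Introduction}
Over a group $G$, tensoring a projective module with any module gives a projective module. Three basic facts follow. Every $\Ext$ space is a cohomology group of $G$; every module is resolved by tensoring it with a resolution of the trivial module; and the global dimension of $KG$ is the cohomological dimension of $G$ over the field $K$. It is through these facts that topology, which directly sees only the trivial module, comes to govern all modules. For a finite monoid $M$ all three can fail. If $M$ has a zero, for instance, then the trivial module is projective however complicated $KM$ may be.

Margolis, Saliola and Steinberg~\cite{MSS1,MSS2} nevertheless expressed $\Ext$ between the simple modules of a left regular band, which are all one-dimensional, as the cohomology of order complexes. For general monoids, Steinberg~\cite{St} recovered the first two facts for those modules on which $M$ acts by invertible operators. For regular $M$ he deduced a formula for $\Ext$ from such a module to a coinduced module, in terms of the poset $\Omega=M/{\mathscr R}$ of principal right ideals. His main application is that the algebra of the monoid $\mathrm{Aff}(n,q)$ of affine maps of $\F_q^n$ has global dimension $n$ in good characteristic. However, the only simple module on which $\mathrm{Aff}(n,q)$ acts invertibly is the trivial one. Topology therefore supplies just the lower bound. The upper bound comes from counting two-sided ideals, and the two happen to agree.

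In this paper we determine exactly which finite monoids behave like groups for all modules at once. Let us say that $M$ has the \emph{tensor property} over $K$ if $P\otimes V$ is projective whenever $P$ is projective. Theorem~\ref{t:main} characterizes these monoids over an arbitrary field. They are the regular monoids with right invertible sandwich matrices that satisfy two conditions local to the minimal right ideals. It suffices that $M$ be regular and that the stabilizer of each minimal right ideal have a semisimple algebra. For monoids with the tensor property, all three facts above hold, with $\Hom_K(V,W)$ replaced by an internal hom. In good characteristic we obtain the purely topological formula
\[\gd KM=\max\{k\mid \til H_{k-1}(\Delta(\Omega_{<a}),K)\neq 0\ \text{for some}\ a\in\Omega\}\]
(Theorem~\ref{t:gldim}). Along the way we prove, for regular monoids, an analogue of the theorem of Donkin and Mathieu~\cite{Donkin,Mathieu} on good filtrations: the modules filtered by induced modules are closed under tensor product if and only if $\Omega$ is a join semilattice.

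A left regular band turns out to have the tensor property precisely when it is geometric in the sense of~\cite{MSS1}. Every semidirect product $U\rtimes N$ with $U$ a finite group and $KN$ semisimple also has it. By theorems of Okni\'nski and Putcha~\cite{OP} and Kov\'acs~\cite{Kovacs}, one can take for $N$ any monoid of Lie type in characteristic zero, or $M_n(\F_q)$ in good characteristic. We show that if $N$ is a split reductive monoid of $m\times m$ matrices containing $0$, then the global dimension of $\mathbb C[\F_q^m\rtimes N]$ is the rank of the unit group. If $U$ is any nontrivial finite group on which $M_n(\F_q)$ acts, with $0$ acting trivially, then in good characteristic $K[U\rtimes M_n(\F_q)]$ has global dimension $n-d+1$, where $d$ is the least rank of a matrix acting nontrivially.

The method also locates $\Ext$ between arbitrary simple modules. For $M=U\rtimes M_n(\F_q)$, we prove that if $\Omega$ is Cohen--Macaulay, then $\Ext^k(V,W)$ vanishes for simple $V$ and $W$ unless $k$ is the difference of the ranks of their apexes. The algebra is then Koszul, and the remaining $\Ext$ space is given by an explicit formula involving Steinberg modules (Theorem~\ref{t:koszul}). For abelian $U$, the hypothesis holds exactly when $U$ is generated by its images under rank one matrices, as happens for rectangular, symmetric and Hermitian matrices. When it fails, we obtain a vanishing range but no closed formula. The quiver of the complex algebra of $\mathrm{Aff}(n,q)$ itself was computed by Steinberg~\cite{Quiver}, and we claim no novelty for that example.

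Here is an outline. Section~\ref{s:systems} attaches to each module a coefficient system on $\Omega$, and Section~\ref{s:tensor} studies tensor products of these systems. The classification and the formula for the global dimension are in Section~\ref{s:main}. The last two sections treat semidirect products.

\section{Coefficient systems and principal right ideals}\label{s:systems}
Throughout, $K$ is a field, monoids are finite and modules are finite dimensional left modules unless otherwise stated. An unadorned tensor product is over $K$ and carries the diagonal action. We write $\Delta(P)$ for the order complex of a poset $P$ and use the convention $\til H_{-1}(\emptyset,K)=K$.

\subsection{Posets}
A \emph{system} on a finite poset $P$ is a covariant functor $F$ from $P$ to finite dimensional vector spaces, that is, a module over the incidence algebra. Systems are tensored pointwise. For an upper set $Q\subseteq P$, let $K_Q$ be the system that is constantly $K$ on $Q$ and $0$ elsewhere. The indecomposable projective systems are the $K_{\geq a}$ with $a\in P$. We put $F|_{\geq a}=K_{\geq a}\otimes F$ and denote the constant system by $K$.

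For $b\in P$, consider the complex
\[C_k(b;F)=\bigoplus_{a_0<\cdots<a_k=b}F(a_0),\qquad \partial=\sum_{i=0}^{k-1}(-1)^id_i,\]
where $d_i$ omits $a_i$ and $d_0$ also applies the map $F(a_0)\to F(a_1)$. Its homology is written $H_k(b;F)$. Thus $H_0(b;F)$ is the quotient of $F(b)$ by the images of the $F(a)$ with $a<b$. The following facts are standard.

\begin{Lemma}\label{l:poset}
Let $F$ be a system on $P$ and $Q$ a nonempty upper set.
\begin{enumerate}
\item If $b\in Q$, then $H_k(b;K_Q)\cong\til H_{k-1}(\Delta(Q_{<b}),K)$.
\item The $H_k(b;-)$ are the left derived functors of $H_0(b;-)$, and $F$ has a projective resolution with $k^{th}$ term $\bigoplus_{a}K_{\geq a}\otimes H_k(a;F)$. In particular, $F$ is projective if and only if $H_k(b;F)=0$ for all $b$ and all $k\geq 1$.
\item If $F$ is projective and the subspaces $F_a\subseteq F(a)$ map isomorphically onto $H_0(a;F)$, then $F(b)=\bigoplus_{a\leq b}F_a$ for all $b$.
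\item If $P$ has a maximum, then $K_Q$ is projective if and only if $Q$ has a minimum.
\end{enumerate}
\end{Lemma}
\begin{proof}
The complex $C_\bullet(b;K_Q)$ is the relative chain complex of the pair $(\Delta(Q_{\leq b}),\Delta(Q_{<b}))$, whose first member is a cone. This gives (1). It follows that $H_k(b;-)$ vanishes on projectives for $k\geq 1$. Since $C_\bullet(b;-)$ is exact, these are the derived functors of $H_0(b;-)$. Now $H_0(b;F)$ is the component at $b$ of $F$ modulo its radical, so the minimal projective resolution of $F$ has the form stated in (2). In (3), the map $\bigoplus_a K_{\geq a}\otimes F_a\to F$ is a projective cover, and hence an isomorphism. For (4), evaluating at the maximum shows that a projective $K_Q$ is indecomposable, and so of the form $K_{\geq a}$.
\end{proof}

\subsection{Regular monoids}
Our reference for semigroup theory is~\cite{Book}, and the notation follows~\cite{St}. For an idempotent $e\in M$, let $G_e$, $R_e$ and $L_e$ be its maximal subgroup, $\mathscr R$-class and $\mathscr L$-class. Put $R(e)=eM\setminus R_e$ and $L(e)=Me\setminus L_e$. The bimodules $KR_e=KeM/KR(e)$ and $KL_e=KMe/KL(e)$ are free over $KG_e$, and for a $KG_e$-module $S$ one defines
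\[\Ind_e(S)=KL_e\otimes_{KG_e}S,\qquad \Coind_e(S)=\Hom_{KG_e}(KR_e,S).\]
The characteristic of $K$ is \emph{good} if it divides no $|G_e|$. If $KM$ is semisimple, then $M$ is regular, the characteristic is good and all sandwich matrices are invertible~\cite[Theorem~5.21]{Book}.

Let $M$ be regular and let $\Omega=\Omega_M$ be its poset of principal right ideals. Each $a\in\Omega$ equals $eM$ for some idempotent $e$. If $V$ is a $KM$-module, then the span $aV$ of the $mv$ with $m\in a$ and $v\in V$ is $eV$. The inclusions make $a\mapsto aV$ a system $\ul V$ on $\Omega$. The functor $V\mapsto\ul V$ is exact, and
\begin{equation}\label{eq:monoidal}
\ul{V\otimes W}=\ul V\otimes\ul W
\end{equation}
because $e(V\otimes W)=eV\otimes eW$. If $L$ is a left ideal, then $aKL$ has basis $a\cap L$, whence
\begin{equation}\label{eq:leftideal}
\ul{KL}=\bigoplus_{m\in L}K_{\geq mM}.
\end{equation}
In particular, $\ul V$ is projective whenever $V$ is.

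For the trivial module, the next proposition recovers~\cite[Theorem~4.3(4)]{St} in good characteristic.

\begin{Prop}\label{p:tor}
Let $M$ be regular and $e$ an idempotent. Then $\Tor_k^{KM}(KR_e,V)\cong H_k(eM;\ul V)$ as $KG_e$-modules. In good characteristic,
\[\Ext^k_{KM}(V,\Coind_e(S))\cong\Hom_{KG_e}(H_k(eM;\ul V),S).\]
\end{Prop}
\begin{proof}
The complex $C_\bullet(eM;\ul{KM})$ consists of $KG_e$-$KM$-bimodules. They are projective as right modules, being sums of right ideals $K[a]$ generated by idempotents. By \eqref{eq:leftideal}, its homology is $KR_e$, concentrated in degree $0$. Since $K[a]\otimes_{KM}V=aV$, the first claim follows. For the second, apply the hom-tensor adjunction to a projective resolution of $V$ and use that $\Hom_{KG_e}(-,S)$ is exact.
\end{proof}

Call $V$ \emph{standardly filtered} if $\ul V$ is a projective system. The name is justified by the following lemma.

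\begin{Lemma}\label{l:filtered}
Let $M$ be regular. A module $V$ is standardly filtered if and only if it is filtered by induced modules. In that case, the factors can be taken to be the $\Ind_e(H_0(eM;\ul V))$, with one idempotent $e$ from each $\mathscr J$-class.
\end{Lemma}
\begin{proof}
The cosets $tG_e$ in $L_e$ correspond to the $\mathscr R$-classes in the $\mathscr J$-class of $e$, and $\ul{\Ind_e(S)}=\bigoplus_{tG_e}K_{\geq tM}\otimes S$. An extension of projective systems is projective, which gives one direction.

Conversely, choose subspaces $V_a$ with $bV=\bigoplus_{a\leq b}V_a$. Then $IV=\bigoplus_{a\subseteq I}V_a$ for each ideal $I$. Let $I'\subset I$ be consecutive terms of a principal series, let $e$ be an idempotent of $J=I\setminus I'$, and put $\overline V=IV/I'V$. Then $\overline V$ is the direct sum of the spaces $a\overline V\cong V_a$, where $a$ is generated by an element of $J$. Also $e\overline V=H_0(eM;\ul V)$, and $L(e)\subseteq I'$ annihilates $\overline V$. Each $t\in L_e$ maps $e\overline V$ onto $(tM)\overline V$, and does so injectively because $e\in Mt$. Hence the natural map $\Ind_e(e\overline V)\to\overline V$ is an isomorphism.
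\end{proof}

We say that $M$ is \emph{directed} over $K$ if it is regular and each sandwich matrix is right invertible over the group algebra of the corresponding maximal subgroup. These monoids were studied by Margolis and Steinberg~\cite{MS}. In good characteristic, their simple modules are exactly the $\Coind_e(S)$ with $S$ simple; see~\cite{MS} and~\cite[Proposition~5.7]{St}. The $\mathscr J$-class of $e$ is the \emph{apex} of this module, and an element of $M$ acts nontrivially on it only if it lies $\mathscr J$-above $e$.

\begin{Lemma}\label{l:directed}
A monoid $M$ is directed if and only if $KM/KI$ is a projective $KM$-module for every ideal $I$. If $M$ is directed, then $V$ is projective if and only if it is standardly filtered and each $H_0(eM;\ul V)$ is a projective $KG_e$-module.
\end{Lemma}
\begin{proof}
The module $KM/KI$ is projective if and only if the algebra $KI$ has a right identity. If this holds for all $I$, then $I^2=I$ for all $I$, and so $M$ is regular.

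Assume now that $M$ is regular. Let $I'\subset I$ be ideals whose difference is a $\mathscr J$-class with sandwich matrix $C$. Then $KI/KI'$ is the algebra of matrices over $KG_e$ with product $x\circ y=xCy$. It has a right identity if and only if $C$ is right invertible. Right identities pass to quotients. Conversely, if $\epsilon'$ is a right identity of $KI'$ and $\epsilon\in KI$ is one modulo $KI'$, then $1-(1-\epsilon)(1-\epsilon')$ is a right identity of $KI$. The first assertion follows by induction.

If $M$ is directed, then $KL_e=(KM/KI')e$ is projective, where $I'$ is the complement in $MeM$ of the $\mathscr J$-class of $e$. So $\Ind_e$ preserves projectives, and the stated conditions imply that $V$ is projective by Lemma~\ref{l:filtered}. They are necessary because they hold for $V=KM$.
\end{proof}

\section{Tensor products of standardly filtered modules}\label{s:tensor}
In this section $M$ is regular. We begin with the analogue of the Donkin--Mathieu theorem.

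\begin{Thm}\label{t:join}
The standardly filtered $KM$-modules are closed under tensor product if and only if $\Omega$ is a join semilattice.
\end{Thm}
\begin{proof}
We have $K_{\geq a}\otimes K_{\geq b}=K_Q$, where $Q$ is the set of upper bounds of $a$ and $b$. By Lemma~\ref{l:poset}(4), this is projective if and only if $a\vee b$ exists. Every $K_{\geq a}$ is a summand of $\ul{KM}$, so the result follows from \eqref{eq:monoidal}.
\end{proof}

We need the stronger property in which one factor is arbitrary. It can be tested at the bottom of $\Omega$, thanks to the following observation, which is valid for all monoids.

\begin{Lemma}\label{l:summand}
Let $L$ be a nonempty left ideal, $P$ a projective module and $V$ any module. Then $P\otimes V$ is a direct summand of $KL\otimes(P\otimes V)$.
\end{Lemma}
\begin{proof}
The augmentation $KL\to K$ induces a surjection $KL\otimes P\to P$, which splits. Now tensor with $V$.
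\end{proof}

Let $z\in\Omega$ be a minimal right ideal. A \emph{M\"obius system} at $z$ is a family of orthogonal idempotents $\eta_a\in KM$, indexed by the $a\geq z$ and possibly zero, such that
\[K[b]=\bigoplus_{z\leq a\leq b}\eta_aKM\qquad\text{for all}\ b\geq z.\]

\begin{Thm}\label{t:ideal}
The following are equivalent for a regular monoid $M$.
\begin{enumerate}
\item The tensor product of a standardly filtered module with an arbitrary module is standardly filtered.
\item $\ul V|_{\geq a}$ is projective for all modules $V$ and all $a\in\Omega$.
\item $\ul V|_{\geq z}$ is projective for all modules $V$ and all minimal $z\in\Omega$.
\item There is a M\"obius system at each minimal right ideal.
\end{enumerate}
\end{Thm}
\begin{proof}
By \eqref{eq:monoidal} and \eqref{eq:leftideal}, both (1) and (2) are equivalent to $KM\otimes V$ being standardly filtered for all $V$. Clearly (2) implies (3). Assume (3), and let $L$ be a minimal left ideal. Each $m\in L$ generates a minimal right ideal, so $KL\otimes V$ is standardly filtered for all $V$ by \eqref{eq:leftideal}. Lemma~\ref{l:summand} then shows that $KM\otimes V$ is standardly filtered.

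If (4) holds, then $bV=\bigoplus_{z\leq a\leq b}\eta_aV$, and so (3) holds. Finally, assume (3) and let $b\geq z$. The complex $C_\bullet(b;\ul{KM}|_{\geq z})$ consists of projective right modules. Its tensor product with $V$ over $KM$ is $C_\bullet(b;\ul V|_{\geq z})$, which is exact in positive degrees for every $V$. Hence it is a projective resolution of
\[Q_b=K[b]\Big/\sum_{z\leq a<b}K[a],\]
and $\Tor_1^{KM}(Q_b,-)=0$. So $Q_b$ is projective, and it lifts to a right ideal $Q_b'\subseteq K[b]$. By Lemma~\ref{l:poset}(3), $K[b]=\bigoplus_{z\leq a\leq b}Q'_a$. Taking $b=M$, we obtain orthogonal idempotents with $Q'_a=\eta_aKM$.
\end{proof}

The point of these conditions is that the homology of every module is then controlled by the homology of $\Omega$.

\begin{Prop}\label{p:subquotient}
Suppose that the conditions of Theorem~\ref{t:ideal} hold. Then, for any module $V$, the space $H_k(b;\ul V)$ is a subquotient of
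\[\bigoplus_{a\leq b}H_k(a;K)\otimes H_0(b;\ul V|_{\geq a}).\]
\end{Prop}
\begin{proof}
Tensor $\ul V$ with the resolution of the constant system given by Lemma~\ref{l:poset}(2). The result is a resolution of $\ul V$ with $k^{th}$ term $\bigoplus_a\ul V|_{\geq a}\otimes H_k(a;K)$. These terms are projective by hypothesis, so we may compute $H_k(b;\ul V)$ by applying $H_0(b;-)$.
\end{proof}

\begin{Prop}\label{p:section}
Suppose that for each minimal $z\in\Omega$ there is a submonoid $N$ with $KN$ semisimple, such that the right ideals $eM$ with $e=e^2\in N$ are exactly the elements of $\Omega_{\geq z}$. Then the conditions of Theorem~\ref{t:ideal} hold.
\end{Prop}
\begin{proof}
The monoid $N$ is regular. For idempotents $e,f\in N$, both $eN\subseteq fN$ and $eM\subseteq fM$ are equivalent to $fe=e$. Thus $\Omega_N\cong\Omega_{\geq z}$, and under this isomorphism $\ul V|_{\geq z}$ is the system of the restriction of $V$ to $N$. That restriction is a projective $KN$-module.
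\end{proof}

For example, let $M$ be the full transformation monoid and let $z$ consist of the constant map with value $i$. For each set $Y$ containing $i$, take the map that fixes $Y$ pointwise and sends all other points to $i$. These maps form a semilattice satisfying the hypothesis of Proposition~\ref{p:section}.

\section{Ext as monoid cohomology}\label{s:main}
Let $M$ be any monoid and $V$ a $KM$-module. We view $KM\otimes V$ as a bimodule, with the diagonal action on the left and multiplication in the first factor on the right. Then $(KM\otimes V)\otimes_{KM}X\cong X\otimes V$ for every module $X$. Hence the functor $-\otimes V$ has the right adjoint
\[\iHom(V,W)=\Hom_{KM}(KM\otimes V,W).\]
If $M$ acts invertibly on $V$, then $\iHom(V,W)\cong\Hom_K(V,W)$ and the adjunction extends to $\Ext$, by~\cite[Theorem~4.4]{St}. Our main theorem decides when it extends for every $V$. The \emph{stabilizer} of a minimal right ideal $z$ is the submonoid
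\[N_z=\{m\in M\mid mc=c\ \text{for all}\ c\in z\}.\]
An element fixing one $c\in z$ fixes all of $z=cM$.

\begin{Thm}\label{t:main}
The following are equivalent for a finite monoid $M$ and a field $K$.
\begin{enumerate}
\item $M$ has the tensor property over $K$.
\item $\Ext^k_{KM}(X\otimes V,W)\cong\Ext^k_{KM}(X,\iHom(V,W))$ for all modules $X,V,W$ and all $k\geq 0$.
\item $M$ is directed over $K$ and, for each minimal right ideal $z$, there is a M\"obius system at $z$ and no subgroup of $N_z$ has order divisible by the characteristic of $K$.
\end{enumerate}
\end{Thm}
\begin{proof}
Assume (1). Then $-\otimes V$ preserves projective resolutions, and (2) follows from the adjunction; this is an instance of the theorem of Adams and Rieffel~\cite{AR}. Conversely, (2) with $X$ projective and $k=1$ gives (1).

For the rest of the proof fix a minimal left ideal $L$. It meets every minimal right ideal.

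We show that (1) implies (3). Let $I$ be an ideal and $V=KM/KI$. The projective module $KM\otimes V$ is annihilated by $I$ and maps onto $V$. As $V$ is free over $KM/KI$, this map splits, and so $V$ is projective. Thus $M$ is directed by Lemma~\ref{l:directed}. Since $KM\otimes V$ is standardly filtered for every $V$, M\"obius systems exist by Theorem~\ref{t:ideal}. Now let $H$ be a subgroup of $N_z$, with identity $e$, and let $c\in z\cap L$. The module $V=\Coind_e(K)$ is annihilated by $R(e)$, and $eV$ is the trivial $KG_e$-module. Therefore
\[H_0(eM;\ul{KL\otimes V})\cong K[eL].\]
The module $KL\otimes V$ is projective, because $L=Mf$ for an idempotent $f$. So $K[eL]$ is projective over $KG_e$, and hence over $KH$. As $H$ fixes the point $c\in eL$, the trivial $KH$-module is a summand of $K[eL]$. Thus $|H|$ is invertible in $K$.

Finally, assume (3). By Lemma~\ref{l:summand}, it is enough to show that $KL\otimes V$ is projective for all $V$. It is standardly filtered by Theorem~\ref{t:ideal}. For an idempotent $e$, we have
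\[H_0(eM;\ul{KL\otimes V})=\bigoplus_{c\in eL}c\otimes H_0(eM;\ul V|_{\geq cM}),\]
and $G_e$ permutes the summands as it permutes $eL$. This module is therefore a sum of modules induced from point stabilizers. The stabilizer of $c$ in $G_e$ is a subgroup of $N_{cM}$, so its order is invertible in $K$. Hence the module is projective over $KG_e$, and Lemma~\ref{l:directed} completes the proof.
\end{proof}

There is a simple sufficient condition, which in particular takes care of the sandwich matrices.

\begin{Cor}\label{c:stabilizers}
Let $M$ be regular, and suppose that $KN_z$ is semisimple for every minimal right ideal $z$. Then $M$ has the tensor property over $K$.
\end{Cor}
\begin{proof}
An idempotent $e$ lies in $N_z$ if and only if $z\subseteq eM$. So M\"obius systems exist by Proposition~\ref{p:section}. The subgroups of $N_z$ have invertible order by semisimplicity. It remains to prove that $M$ is directed.

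Let $J$ be a $\mathscr J$-class, $I=MJM$ and $I'=I\setminus J$. The ideal $K[I\cap N_z]$ of $KN_z$ has an identity $\epsilon_z$, which is $0$ if the intersection is empty. Let $x\in J$. If the $\mathscr L$-class of $x$ contains some $n\in N_z$, then $x\in Mn$ and so $x\epsilon_z=x$.

Suppose instead that this $\mathscr L$-class misses $N_z$. We claim that $xn\in I'$ for all $n\in I\cap N_z$. Otherwise $x$, $n$ and $xn$ all lie in $J$, and the Clifford--Miller theorem provides an idempotent $f$ with $x\mathrel{\mathscr L}f\mathrel{\mathscr R}n$. Then $z\subseteq nM=fM$, so $f\in N_z$, a contradiction. Hence $x\epsilon_z\in KI'$.

Thus, modulo $KI'$, right multiplication by $\epsilon_z$ either fixes or kills each $x\in J$. Each $x$ is fixed by some $\epsilon_z$, because its $\mathscr L$-class contains an idempotent $f$ and $fM$ contains a minimal right ideal. Consequently, $1-\prod_z(1-\epsilon_z)$ is a right identity of $KI/KI'$. As in Lemma~\ref{l:directed}, this means that the sandwich matrix of $J$ is right invertible.
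\end{proof}

\begin{Rmk}
The condition is not necessary. Let $M=\{1,e_{11},e_{12},e_{21},e_{22},c_1,c_2\}$, where $e_{ij}e_{jl}=e_{il}$ and every other product of two nonidentity elements is $c_i$, with $i$ the first index of the left factor. This monoid is directed and has trivial subgroups. Each $\Omega_{\geq z}$ is a chain, so Theorem~\ref{t:ideal}(3) holds, and $M$ has the tensor property. But the stabilizer $\{1,e_{11},e_{12},c_1\}$ of $c_1$ is not regular.
\end{Rmk}

For left regular bands, that is, monoids satisfying $xyx=xy$, the condition is necessary. Such a monoid is called \emph{geometric}~\cite{MSS1} if the left stabilizer of each element is commutative. Examples are the free left regular bands and the face monoids of real hyperplane arrangements.

\begin{Cor}
A left regular band has the tensor property if and only if it is geometric.
\end{Cor}
\begin{proof}
Every left stabilizer is contained in some $N_z$, so $M$ is geometric if and only if each $N_z$ is a semilattice. Semilattices have semisimple algebras, which gives one direction.

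Conversely, assume the tensor property and let $x\in N_z$. Let $V$ be the one-dimensional module on which $m$ acts by $1$ if $Mx\subseteq Mm$, and by $0$ otherwise. Then $\ul V|_{\geq z}=K_Q$, where $Q=\{yM\mid y\in N_z,\ Mx\subseteq My\}$. If $y\in N_z$ and $My=Mx$, then $yM$ is minimal in $Q$. Since $Q$ has a minimum by Lemma~\ref{l:poset}(4), we get $yM=xM$, and hence $y=x$. So distinct elements of $N_z$ generate distinct left ideals. As $Mxy=Myx$ in any left regular band, $N_z$ is commutative.
\end{proof}

We now obtain the three facts from the introduction. Recall that $H^k(M,-)=\Ext^k_{KM}(K,-)$, and that the cohomological dimension of $M$ over $K$ is $\pd K$.

\begin{Thm}\label{t:gldim}
Suppose that $M$ has the tensor property over $K$.
\begin{enumerate}
\item $\Ext^k_{KM}(V,W)\cong H^k(M,\iHom(V,W))$ for all $V,W$ and $k\geq 0$.
\item The global dimension of $KM$ is the cohomological dimension of $M$ over $K$.
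\end{enumerate}
If, in addition, the characteristic is good, then the following hold.
\begin{enumerate}
\setcounter{enumi}{2}
\item $C_\bullet(\Delta(\Omega),K)\otimes V\to V$ is a projective resolution for every module $V$.
\item $\gd KM=\max\{k\mid\til H_{k-1}(\Delta(\Omega_{<a}),K)\neq 0\ \text{for some}\ a\in\Omega\}$.
\end{enumerate}
\end{Thm}
\begin{proof}
Item (1) is Theorem~\ref{t:main}(2) with $X=K$, and (2) follows from (1). For a directed monoid in good characteristic, the simplicial chain complex of $\Delta(\Omega)$ is a projective resolution of $K$ by~\cite[Theorem~6.4]{St}. Tensoring with $V$ gives (3).

In good characteristic, Lemma~\ref{l:directed} says that a module is projective if and only if it is standardly filtered. By dimension shifting, $\pd K$ is therefore the largest $k$ such that $H_k(a;K)\neq 0$ for some $a$. Now (4) follows from (2) and Lemma~\ref{l:poset}(1).
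\end{proof}

\section{The global dimension of a semidirect product}\label{s:semidirect}
Let a monoid $N$ act by endomorphisms on a finite group $U$. We form $M=U\rtimes N$, with product $(u,n)(u',n')=(u\,n(u'),nn')$, and identify $U$ and $N$ with submonoids of $M$. The following is a form of the classical tensor identity for induced representations.

\begin{Prop}\label{p:semidirect}
If $N$ has the tensor property over $K$, for instance if $KN$ is semisimple, then so does $U\rtimes N$.
\end{Prop}
\begin{proof}
Consider the $KM$-linear map $KM\otimes_{KN}(KN\otimes V)\to KM\otimes V$ given by $m\otimes(n\otimes v)\mapsto mn\otimes mv$. The right $KN$-module $KM$ is free on $U$, and $u\otimes(n\otimes v)$ is sent to $un\otimes uv$. So the map is bijective. Its domain is projective because $KN\otimes V$ is projective over $KN$.
\end{proof}

\emph{For the rest of the paper, we assume that $KN$ is semisimple, that $|U|$ is invertible in $K$, and that $N$ has a zero acting as the trivial endomorphism of $U$.}

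For $a=nN\in\Omega_N$, put $U_a=n(U)$. We abbreviate $U_{fN}$ to $U_f$. The following description is~\cite[Proposition~5.1]{St}. The monoid $M$ is regular, its $\mathscr J$-classes correspond to those of $N$, and its maximal subgroup at an idempotent $f\in N$ is $U_f\rtimes G_f$, where $G_f$ is taken in $N$. In particular, the characteristic is good. The poset $\Omega=\Omega_M$ consists of the pairs $(uU_a,a)$ with $a\in\Omega_N$ and $u\in U$, ordered by inclusion in both coordinates. Each pair is a translate, by an element of $U$, of some $fM=(U_f,fN)$.

A chain in $\Omega$ with top $fM$ is determined by its image in $\Omega_N$ and by its bottom coset. So $C_\bullet(fM;K)$ is the complex of the system $a\mapsto K[U_f/U_a]$ on $(\Omega_N)_{\leq fN}$. Let $I_a$ be the kernel of $KU_f\to K[U_f/U_a]$. The constant system $KU_f$ is projective and generated at the zero ideal. The long exact sequence therefore gives
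\begin{equation}\label{eq:shift}
H_k(fM;K)\cong H_{k-1}(fN;I)\qquad(f\neq 0).
\end{equation}

Call $N$ \emph{polytopal of rank $r$} if there are a strictly order preserving map $\rho\colon\Omega_N\to\{0,\ldots,r\}$ and a commutative submonoid $E$ of idempotents, containing $0$, with the following properties: $E$ is isomorphic to the face lattice of a polytope of dimension $r-1$, and $\rho(eN)$ is the rank of $e$ in $E$.

\begin{Thm}\label{t:polytope}
Suppose that $N$ is polytopal of rank $r$. Let $1\leq d\leq r$, and assume that $U_a\neq 1$ if and only if $\rho(a)\geq d$. Then $\gd K[U\rtimes N]=r-d+1$.
\end{Thm}
\begin{proof}
We use Theorem~\ref{t:gldim}(4) and \eqref{eq:shift}. Since $I_a=0$ for $\rho(a)<d$, the complex $C_\bullet(fN;I)$ vanishes in degrees above $r-d$. This gives the upper bound. For the lower bound, it suffices to find a nonzero cycle of degree $r-d$ when $f=1$.

Choose $e_0\in E$ of rank $d-1$, and let $e_1,\ldots,e_s$ be the elements of $E$ covering it. If $i\neq j$, then $e_ie_j=e_0$ acts trivially on $U$. So the homomorphism
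\[\pi\colon U\to\prod_{i=1}^sU_{e_i},\qquad \pi(u)=(e_1(u),\ldots,e_s(u)),\]
restricts on each $U_{e_i}$ to the inclusion of the $i^{th}$ factor. Pick $1\neq u_i\in U_{e_i}$ and put
\[x=\Big(\sum_{h\in\ker\pi}h\Big)(u_1-1)\cdots(u_s-1)\in KU.\]
The $\pi(u_i)$ lie in different factors. Hence $x$ is nonzero and does not depend on the order of the terms $u_i-1$. Placing $u_i-1$ last shows that $x\in I_{e_iN}$. Thus $x\in I_{eN}$ for all $e\in E$ with $e>e_0$.

The order complex of the open interval $(e_0,1)$ of $E$ is a sphere of dimension $r-d-1$, which is empty if $d=r$. The cone on its fundamental cycle, with coefficients multiplied by $x$, is the required cycle.
\end{proof}

The monoid $M_n(\F_q)$ is polytopal of rank $n$, with $E$ the set of diagonal idempotents. Its algebra is semisimple if the characteristic of $K$ does not divide $|\mathrm{GL}_n(\F_q)|$~\cite{Kovacs}. Since its $\mathscr J$-classes form a chain, every nontrivial $U$ satisfies the hypothesis of the theorem for some $d$.

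\begin{Cor}
Let $M_n(\F_q)$ act on a nontrivial finite group $U$, with $0$ acting trivially, and let $d$ be the least rank of a matrix acting nontrivially. If the characteristic of $K$ does not divide $|U|\cdot|\mathrm{GL}_n(\F_q)|$, then $K[U\rtimes M_n(\F_q)]$ has global dimension $n-d+1$.
\end{Cor}

Taking $U=\F_q^n$ recovers~\cite[Theorem~5.5]{St}. For $U=\Lambda^d\F_q^n$ with $1<d\leq n$, the global dimension is smaller than the length $n$ of the chain of ideals, so the upper bound used there is no longer sharp.

More generally, let $\mathbf N$ be a reductive algebraic monoid with zero, split over $\F_q$, and let $T$ be a split maximal torus of its unit group. Then $N=\mathbf N(\F_q)$ is a monoid of Lie type, so $\mathbb CN$ is semisimple~\cite{OP}. It is polytopal of rank $\dim T$. One takes for $E$ the idempotents of the closure of $T$, and for $\rho(eN)$ the rank of the unit group of $e\mathbf Ne$; see~\cite{Putcha,Renner}.

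\begin{Cor}
Suppose that $\mathbf N$ is embedded over $\F_q$ as a closed submonoid of the $m\times m$ matrices, containing the zero matrix. Then $\mathbb C[\F_q^m\rtimes N]$ has global dimension $\dim T$.
\end{Cor}
\begin{proof}
Apply Theorem~\ref{t:polytope} with $d=1$.
\end{proof}

For example, the affine monoid attached to the closure of the group of symplectic similitudes of $\F_q^{2n}$ has global dimension $n+1$ over $\mathbb C$.

\section{Koszul algebras from topology}\label{s:koszul}
We keep the assumptions of Section~\ref{s:semidirect} and suppose in addition that $\Omega_N$ is an upper semimodular lattice, with rank function $\rho$. The main example is $N=M_n(\F_q)$, where $\Omega_N$ is the lattice of subspaces of $\F_q^n$. Others are the symmetric inverse monoids and direct products of such monoids.

If $n\in N$ and $b\leq na$ in $\Omega_N$, then $b=na'$ for some $a'\leq a$. So chains below $na$ lift to chains below $a$, and $\rho(na)\leq\rho(a)$. It follows that $\rho(nN)$ is weakly monotone in the $\mathscr J$-order. We extend $\rho$ to $\Omega$ by $\rho(uU_a,a)=\rho(a)$. For a simple $KM$-module $V$, we put $\rho(V)=\rho(eN)$, where $e\in N$ is an idempotent in the apex of $V$. Finally, let
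\[t_k=\max\{\rho(x)\mid x\in\Omega,\ \til H_{k-1}(\Delta(\Omega_{<x}),K)\neq 0\},\]
with $t_k=-\infty$ if there is no such $x$. This number records how far the resolution of the trivial module has climbed after $k$ steps. No other simple module climbs faster.

\begin{Thm}\label{t:range}
If $V$ and $W$ are simple $KM$-modules with $\Ext^k_{KM}(V,W)\neq 0$, then
\[k\leq\rho(W)-\rho(V)\leq t_k.\]
\end{Thm}
\begin{proof}
Since $M$ is directed, we can write $V=\Coind_e(eV)$ and $W=\Coind_f(fW)$ with $e,f\in N$. By Proposition~\ref{p:tor}, $H_k(fM;\ul V)\neq 0$. A chain $x_0<\cdots<x_k=fM$ contributes to this space only if $x_0V\neq 0$, which forces $\rho(x_0)\geq\rho(V)$. This proves the first inequality.

For the second, we examine $V$ as a $KN$-module. The $\mathscr R$-class of $e$ in $M$ is $U_e\times R_e$, where $R_e$ is taken in $N$. Hence $V$ restricts to the $KN$-module coinduced from the $KG_e$-module $eV$. This is a direct sum of simple $KN$-modules with apex the $\mathscr J$-class of $e$, and so it is generated over $N$ by $eV$. Therefore $fV=\sum_{n\in N}fneV$, and consequently
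\begin{equation}\label{eq:generate}
fV=\sum_{c\leq fN,\ \rho(c)\leq\rho(V)}cV.
\end{equation}

By Proposition~\ref{p:subquotient}, there is an $x\leq fM$ with $H_k(x;K)\neq 0$ and $H_0(fM;\ul V|_{\geq x})\neq 0$. The first condition gives $\rho(x)\leq t_k$. After translating by an element of $U_f$, we may assume that $x=(U_a,a)$. The elements of $\Omega$ above $x$ are then the $(U_b,b)$ with $b\geq a$, so the second condition reads
\[fV\neq\sum_{a\leq b<fN}bV.\]
By \eqref{eq:generate}, there must be a $c$ with $\rho(c)\leq\rho(V)$ and $a\vee c=fN$. Semimodularity yields
\[\rho(W)=\rho(a\vee c)\leq\rho(a)+\rho(c)\leq t_k+\rho(V).\qedhere\]
\end{proof}

The algebra $KM$ has a natural grading. Choose orthogonal idempotents $\varepsilon_i$, summing to $1$, such that $KM\varepsilon_i$ is a sum of projective covers of simple modules of rank $i$. By Theorem~\ref{t:range}, nonsplit extensions strictly increase the rank. Hence $\varepsilon_jKM\varepsilon_i=0$ for $j<i$, and each $\varepsilon_iKM\varepsilon_i$ is semisimple. We give $\varepsilon_jKM\varepsilon_i$ degree $j-i$ and call this the \emph{rank grading}. For simple $V$ and $W$, the space $\Ext^k(V,W)$ is concentrated in internal degree $\rho(W)-\rho(V)$. So the rank grading is Koszul in the sense of~\cite{BGS} if and only if $\Ext^k(V,W)=0$ whenever $k\neq\rho(W)-\rho(V)$.

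We shall use that the order complex of an open interval $(a,b)$ in a semimodular lattice has reduced homology only in the top degree $\rho(b)-\rho(a)-2$~\cite{Folkman,Bjorner}. Write $\St(a,b)$ for this homology, and put $\St(a,a)=K$. The intervals of $\Omega$ are isomorphic to intervals of $\Omega_N$. Thus condition (2) below says exactly that $\Omega$ is Cohen--Macaulay over $K$.

\begin{Thm}\label{t:koszul}
The following are equivalent for $M=U\rtimes N$.
\begin{enumerate}
\item $KM$ is Koszul for the rank grading.
\item For all $x\in\Omega$, one has $\til H_i(\Delta(\Omega_{<x}),K)=0$ unless $i=\rho(x)-1$.
\end{enumerate}
They imply the following condition, and are equivalent to it if $U$ is abelian.
\begin{enumerate}
\setcounter{enumi}{2}
\item $U$ is generated by the subgroups $U_a$ with $\rho(a)=1$.
\end{enumerate}
Suppose that (1) holds. Let $V,W$ be simple modules with $r=\rho(V)\leq s=\rho(W)$, and let $f\in N$ be an idempotent in the apex of $W$. Then
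\begin{equation}\label{eq:ext}
\dim\Ext^{s-r}_{KM}(V,W)=\sum_a(-1)^{\rho(a)-r}\dim\Hom_{KH_a}(\St(a,fN)\otimes aV,\ fW),
\end{equation}
where $a$ runs over representatives of the $G_f$-orbits on $(\Omega_N)_{\leq fN}$ and $H_a=U_a\rtimes\{g\in G_f\mid ga=a\}$.
\end{Thm}
\begin{proof}
If (2) holds, then $t_k\leq k$, and Theorem~\ref{t:range} gives (1). Conversely, the trivial module has rank $0$. So (1) and Proposition~\ref{p:tor} imply that $H_k(fM;K)=0$ unless $k=\rho(fN)$, for all idempotents $f\in N$. This is (2).

Assume (2), and let $\rho(fN)\geq 2$. By \eqref{eq:shift}, $H_0(fN;I)=0$. In other words, the augmentation ideal of $KU_f$ is the sum of the $I_a$ with $a<fN$. This means that the corresponding subgroups $U_a$ generate $U_f$. Induction on the rank gives (3).

Now assume (3), with $U$ abelian. For an idempotent $e\in N$ we have $e(U_a)=U_{ea}$ and $\rho(ea)\leq\rho(a)$. Therefore every $U_b$ is generated by the $U_a$ with $a$ an atom below $b$. To prove (2), we may assume that $K$ is algebraically closed. Let $f\neq 0$. The system $I$ in \eqref{eq:shift} is the direct sum, over the nontrivial characters $\chi$ of $U_f$, of the systems $K_{Q(\chi)}$, where
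\[Q(\chi)=\{b\leq fN\mid\chi(U_b)\neq 1\}.\]
Let $S$ be the set of atoms in $Q(\chi)$. Then $Q(\chi)$ is the upper set generated by $S$. The map
\[b\mapsto\bigvee\{a\in S\mid a\leq b\}\]
is order preserving and decreasing. It is therefore a homotopy equivalence from $Q(\chi)_{<fN}$ onto the poset of those joins of nonempty subsets of $S$ that differ from $fN$. If $\bigvee S\neq fN$, this poset has a maximum and is contractible. Otherwise, it is the proper part of a geometric lattice of rank $\rho(fN)$, and so has reduced homology only in degree $\rho(fN)-2$. By Lemma~\ref{l:poset}(1), $H_k(fN;I)$ vanishes unless $k=\rho(fN)-1$. Now \eqref{eq:shift} yields (2).

It remains to prove \eqref{eq:ext}. Put $\Gamma=U_f\rtimes G_f$. By (1) and Proposition~\ref{p:tor}, the complex of $K\Gamma$-modules $C_\bullet(fM;\ul V)$ has homology only in degree $s-r$. Filter it by the rank of the bottom element of a chain. The associated graded complex is a direct sum over the elements $x=(uU_a,a)\leq fM$. The summand at $x$ has homology $\St(a,fN)\otimes xV$, concentrated in degree $s-\rho(a)$. The $\Gamma$-orbits of these $x$ are represented by the $(U_a,a)$, with $a$ as in the statement, and the stabilizer of $(U_a,a)$ is $H_a$. Comparing Euler characteristics in the Grothendieck group of $K\Gamma$ gives
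\[(-1)^{s-r}[H_{s-r}(fM;\ul V)]=\sum_a(-1)^{s-\rho(a)}\big[\Ind_{H_a}^{\Gamma}(\St(a,fN)\otimes aV)\big].\]
Apply $\dim\Hom_{K\Gamma}(-,fW)$, and use Proposition~\ref{p:tor} and Frobenius reciprocity.
\end{proof}

Let us spell this out for matrices. Write $e_j\in M_n(\F_q)$ for the projection onto the first $j$ coordinates, $P_{j,s}$ for the stabilizer of $\F_q^j$ in $\mathrm{GL}_s(\F_q)$, and $\St_i$ for the Steinberg module of $\mathrm{GL}_i(\F_q)$.

\begin{Cor}
Let $U$ be a finite abelian group on which $M_n(\F_q)$ acts, with $0$ acting trivially. Suppose that $U$ is generated by its images under the rank one matrices, and that the characteristic of $K$ does not divide $|U|\cdot|\mathrm{GL}_n(\F_q)|$. Put $M=U\rtimes M_n(\F_q)$. Then $KM$ is Koszul. If $V$ and $W$ are simple modules of ranks $r$ and $s$, then $\Ext^k_{KM}(V,W)=0$ for $k\neq s-r$, and for $r\leq s$,
\[\dim\Ext^{s-r}_{KM}(V,W)=\sum_{j=r}^s(-1)^{j-r}\dim\Hom_{K[e_j(U)\rtimes P_{j,s}]}(\St_{s-j}\otimes e_jV,\ e_sW).\]
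\end{Cor}

This applies to the $n\times m$ matrices under left multiplication, the case $m=1$ being $\mathrm{Aff}(n,q)$. It also applies to the symmetric matrices and, when $q$ is a square, to the Hermitian matrices, each with the action by congruence. For the alternating matrices with $n\geq 2$, condition (3) fails, and so the rank grading is not Koszul.

\end{document}
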